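# Convex Auto-designer for Near-optimal Quantum Kernels

Claude

*Autonomous unpublished manuscript*

## Abstract

The accuracy of a quantum kernel depends on the gate layout and parameters of its feature map. Existing designers, including QuKerNet (Lei et al., 2024), search these choices heuristically and do not bound their distance from the optimum. We give a designer that provably competes with every circuit uploading the features in a prescribed order, whatever its width, depth, layout and parameters. On any dataset it runs in polynomial time and attains at most twice the global minimum of the QuKerNet loss, with logarithmically many qubits and twice as many encoding gates. Within the original ansatz, every constant factor is NP-hard to achieve. We also bound the test risk. For $p$ binary features uploaded once, $O(p2^{p/2})$ examples suffice at constant accuracy under any distribution, which is optimal up to the factor $p$. For independent or Markov features whose labels can be queried, polynomially many labels and polynomial time suffice. In both settings, a search over $M$ preselected kernels needs $\Omega(2^p/M)$ examples. The designed kernels are provably free of vanishing similarity.

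## 1 Introduction

Quantum kernels embed classical data into quantum states and leave the fitting to a convex classical learner (Havlíček et al., 2019; Schuld, 2021). They offer provable speedups on some structured tasks (Liu et al., 2021). On other tasks, a poorly chosen feature map can lose to classical kernels (Huang et al., 2021), and its kernel values can concentrate exponentially (Thanasilp et al., 2024).

These difficulties have led to automated design. Early methods tuned either the parameters (Hubregtsen et al., 2022) or the layout (Altares-López et al., 2021). Lei et al. (2024) posed the joint problem and proposed QuKerNet, which ranks sampled layouts with a neural predictor and fine-tunes the best of them. Later designers use graph networks (Meng et al., 2025), generative models (Heo & Park, 2026), language models (Sakka et al., 2026) and cheaper surrogate objectives (Jeong & Park, 2026). To our knowledge, none bounds the gap between the returned kernel and the best one in the search space. This leaves a basic question: *can an efficient designer provably match the best layout and parameters, on training data and on unseen data, while avoiding vanishing similarity?*

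In this work, we answer it with **qu**antum **ker**nel design by **con**vex optimization (QuKerCon). Table 1 summarizes the guarantees.

**Table 1: Guarantees of QuKerCon.** The last two rows concern $p$ binary features uploaded once, at constant accuracy. Here $n$ is the number of labels and $M$ is the number of preselected kernels.

| Goal | Search over a list | QuKerCon | Limitation on designers |
|---|---|---|---|
| Training loss, any dataset | no known bound | factor 2, polynomial time | NP-hard within the ansatz |
| Test risk, any distribution | $nM=\Omega(2^p)$ | $n=O(p2^{p/2})$ | $n=\Omega(2^{p/2})$ |
| Test risk, independent features, label queries | $nM=\Omega(2^p)$ | $\mathrm{poly}(p)$ labels and time | without queries, as hard as noisy parity |

**The main idea.** A circuit affects the loss only through inner products of its feature vectors. Following the query-complexity program of Barnum et al. (2003), we optimize these inner products and recover the gates afterwards. Layout and parameters then merge into one convex variable. For the test risk, we show that a model of bounded norm is approximately of low rank across each cut of its circuit, however many qubits it has.

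Our results are theoretical, and we make no claim about benchmark accuracy.

## 2 Preliminaries

### 2.1 Quantum computation

We write $R_P(\alpha)=e^{-i\alpha P/2}$ for $P$ a Pauli string or the identity. The norms $\|\cdot\|$ and $\|\cdot\|_F$ are the operator (or Euclidean) and Frobenius norms. A *contraction* is a linear map of norm at most one. For functions, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to the data distribution. In running times, matrix square roots, inverses and eigendecompositions count as exact operations of polynomial cost.

### 2.2 Mechanism of quantum kernels

An *upload schedule* is a list $\alpha_1(\mathbf x),\dots,\alpha_L(\mathbf x)$ of real functions of the input, usually single features, possibly repeated. Our search space $\mathcal C$ consists of all circuits

$$U(\mathbf x)=W_L\,R_{P_L}(\alpha_L(\mathbf x))\,W_{L-1}\cdots W_1\,R_{P_1}(\alpha_1(\mathbf x))\,W_0 , \tag{1}$$

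with any number of qubits, any $P_\ell$, and any data-independent unitaries $W_\ell$. Taking $P_\ell=I$ skips an upload. For a given encoding order, $\mathcal C$ therefore contains every rotation axis, CNOT pattern and fine-tuned parameter available to QuKerNet. It also contains every layer number up to the one used to form the schedule.

The feature map is $\rho_U(\mathbf x)=U(\mathbf x)|0\rangle\langle0|U(\mathbf x)^\dagger$, and the kernel is $\mathsf K(\mathbf x,\mathbf x')=\mathrm{Tr}[\rho_U(\mathbf x)\rho_U(\mathbf x')]$. A weight vector in this feature space is a Hermitian matrix $O$, which gives the model $h(\mathbf x)=\mathrm{Tr}[O\rho_U(\mathbf x)]$. For data $(\mathbf x_i,y_i)_{i=1}^n$ with $|y_i|\le1$, the joint loss of Lei et al. (2024, Eq. (4)) is

$$\mathcal L_\lambda(U,O)=\lambda\|O\|_F^2+\sum_{i=1}^n\big(\mathrm{Tr}[O\rho_U(\mathbf x_i)]-y_i\big)^2,\qquad \mathcal L_\lambda^\star=\inf_{U\in\mathcal C,\,O}\mathcal L_\lambda(U,O). \tag{2}$$

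The test risk is $\mathcal R(h)=\mathbb E(h(\mathbf x)-y)^2$, again with $|y|\le1$, and we set $\eta(\mathbf x)=\mathbb E[y\mid\mathbf x]$. For $B\ge1$, let $\mathrm{OPT}_B$ be the infimum of the risk over all $U\in\mathcal C$ and $\|O\|_F\le B$.

## 3 QuKerCon: Automatic convex designer for quantum kernels

The loss (2) is non-convex in the gate parameters, and there are exponentially many layouts. QuKerCon avoids both obstacles by optimizing over a larger class that is convex and can still be compiled into circuits.

### 3.1 Implementation of QuKerCon

The designer has four steps: search space setup, data sketching, convex search and compilation. Proofs and pseudocode are in Appendix B.

*Search space setup.* A *chain* consists of finite-dimensional Hilbert spaces $H_0=\mathbb C$ and $H_\ell=H_{\ell,-1}\oplus H_{\ell,0}\oplus H_{\ell,1}$, contractions $M_\ell:H_{\ell-1}\to H_\ell$ with blocks $M_{\ell,s}$, and a readout $w\in H_L$. It computes

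$$v_0=1,\qquad v_\ell(\mathbf x)=\bigoplus_{s\in\{-1,0,1\}}e^{is\alpha_\ell(\mathbf x)}M_{\ell,s}v_{\ell-1}(\mathbf x),\qquad f(\mathbf x)=\mathrm{Re}\langle w,v_L(\mathbf x)\rangle . \tag{3}$$

Its *width* is $\max_\ell\dim H_\ell$. Let $\mathcal F_B$ be the set of functions computed by chains of any width with $\|w\|\le B$. These functions satisfy $|f|\le B$.

**Lemma 1.** For $U\in\mathcal C$, the model $\mathrm{Tr}[O\rho_U(\cdot)]$ is computed by a chain with $\|w\|=\|O\|_F$. The set $\mathcal F_B$ is convex, and widths add under convex combinations.

*Data sketching.* The data enter through a *transfer system* of size $r$. This is a row vector $V_0$ and matrices $A_{\ell,s}$ of compatible dimensions at most $r$, with all entries of modulus at most one. Given a chain, define

$$V_\ell=\bigoplus_s M_{\ell,s}V_{\ell-1}A_{\ell,s}, \tag{4}$$

where $\bigoplus$ stacks the blocks vertically. For an ordinary dataset, take

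$$V_0=(1,\dots,1),\qquad A_{\ell,s}=\mathrm{diag}\big(e^{is\alpha_\ell(\mathbf x_i)}\big)_{i=1}^n . \tag{5}$$

The columns of $V_\ell$ are then the vectors $v_\ell(\mathbf x_i)$.

If labels can be queried, a small transfer system can summarize the entire distribution. This requires the following structure.

**Assumption 1.** The schedule splits into $T$ consecutive nonempty runs. The input is $\mathbf x=\mathbf x(\omega)$ for a known Markov chain $\omega=(\omega_1,\dots,\omega_T)$ with at most $q$ states per step. Every angle in run $t$ is a function of $\omega_t$.

For example, suppose each feature takes $q_0$ values and is uploaded once. Independent features give $q=q_0$. A hidden Markov model with $q_1$ hidden states, such as a mixture of $q_1$ product distributions, gives $q=q_1q_0$. The repeated encoding scheme of QuKerNet, which re-uploads a block of $N$ features before moving on, gives $q=q_1q_0^N$ for any number of repetitions.

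**Lemma 2.** Let Assumption 1 hold. Suppose that each query at $\omega$ returns an independent value in $[-Y,Y]$ with mean $g(\omega)$. For every integer $\kappa\ge1$, using at most $8Tq^3\kappa^4$ non-adaptive queries and polynomial time, one can compute a transfer system of size $q\kappa$ and a real vector $\tilde c$ with $\|\tilde c\|\le Y$ such that

$$\mathbb E\sup_{\text{chains},\ \|w\|\le B}\big|\langle f,g\rangle-\mathrm{Re}\langle w,V_L\tilde c\rangle\big|\le BYT\sqrt{2/\kappa}.$$

The bound does not depend on the width of the chain, and $g$ is arbitrary.

*Convex search.* For $0<\delta\le1$, impose the following constraints on Hermitian matrices $X_{\ell,s}$, with $G_0=V_0^\dagger V_0$:

$$X_{\ell,s}\succeq0,\qquad \sum_sX_{\ell,s}\preceq G_{\ell-1}+\delta I,\qquad G_\ell:=\sum_sA_{\ell,s}^\dagger X_{\ell,s}A_{\ell,s}. \tag{6}$$

**Lemma 3.** (a) Every chain gives a solution of (6) with $G_L=V_L^\dagger V_L$. (b) From any solution of (6), one can compute in polynomial time a chain of width at most $3r$ and a matrix $\tilde V_L$ such that

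$$\tilde V_L^\dagger\tilde V_L=G_L,\qquad \|V_L-\tilde V_L\|\le L(2r)^L\sqrt\delta .$$

The slack $\delta$ ensures strict feasibility. It can be exponentially small, since the solver's cost is polynomial in $\log(1/\delta)$. For an ordinary dataset, we use (5) and solve

$$\min\ \lambda' b+\|\mathbf z-\mathbf y\|^2\quad\text{subject to (6)},\qquad \begin{pmatrix}\mathrm{Re}\,G_L&\mathbf z\\ \mathbf z^\top&b\end{pmatrix}\succeq0,\qquad b\le B^2 . \tag{7}$$

With a sketch, we maximize $\tilde c^\top G_L\tilde c$ subject to (6), and repeat this step on the residual labels.

*Compilation.* The last step turns a chain into a fidelity kernel.

**Lemma 4.** A chain of width $m$ can be compiled in polynomial time into a circuit $U$ on $2+\lceil\log_2(Lm+1)\rceil$ qubits and an observable $O$ such that

$$\mathrm{Tr}[O\rho_U(\mathbf x)]=f(\mathbf x)\ \text{ for all }\mathbf x,\qquad \|O\|_F^2=2\|w\|^2 .$$

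The circuit applies each $R_Z(\alpha_\ell)$ to two qubits in parallel and has $O(L^3m^2)$ other elementary gates. There is a fixed unit vector $|\mathrm{ref}\rangle$ with $\langle\mathrm{ref}|\rho_U(\mathbf x)|\mathrm{ref}\rangle=1/2$ for all $\mathbf x$.

### 3.2 Variants of QuKerCon

The framework adapts to several other settings.

- **Free encoding order.** A schedule of $L$ passes over all $d$ features contains every sequence of $L$ uploads. With it, Theorem 1 below competes with all feature selections and orders, using $2dL$ encoding gates.
- **Several classes.** Add one pair $(\mathbf z,b)$ per class to (7), all sharing $G_L$.
- **Noisy competitors.** Unital channels contract the Frobenius norm, so Lemma 1 also covers competitors with data-independent unital noise.
- **Continuous features.** Rounding every angle by at most $\theta$ changes each $f\in\mathcal F_B$ by at most $BL\theta$, and its risk by at most $2B(B+1)L\theta$. Theorem 3 thus covers independent features in $[0,2\pi]$, uploaded once, with $q=O(B^2L/\epsilon)$ cells per feature. Labels are queried at a random input in the chosen cells.

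## 4 Theoretical results

We now state the guarantees and the matching limitations. Proofs are in Appendix C. Throughout, $h$ denotes the returned model.

**QuKerCon approaches the global minimum on every dataset.**

**Theorem 1.** For any dataset, schedule and $\lambda,\epsilon>0$, QuKerCon runs in time polynomial in $n$, $L$, $|\log\lambda|$ and $\log(1/\epsilon)$. It returns a circuit with $2L$ encoding gates on $2+\lceil\log_2(3nL+1)\rceil$ qubits, and an observable, satisfying

$$\mathcal L_\lambda(U,O)\le\mathcal L^\star_{2\lambda}+\epsilon\le2\mathcal L^\star_\lambda+\epsilon .$$

The factor two affects only the regularizer. Moreover, the optimal value of (7) with $\lambda'=\lambda$ and $B^2=n/\lambda$ is a lower bound on $\mathcal L_\lambda^\star$. It can be used to audit any other designer.

**Leaving the ansatz is necessary.**

**Proposition 1.** Consider the one-qubit layouts $R_{a_p}(x_p)\cdots R_{a_1}(x_1)$ with $a_j\in\{X,Y,Z\}$, which form the QuKerNet layout space for one qubit and one layer. Approximating the minimum of (2) over these layouts within any constant factor is NP-hard.

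**The designed kernel generalizes under every distribution.** Theorem 1 alone does not exclude overfitting. For $0\le c\le L$, let $D_c$ be the dimension of the span of the functions $\exp(i\sum_{\ell\le c}s_\ell\alpha_\ell)$ on the input domain, where $s_\ell\in\{-1,0,1\}$. Define $D_c'$ likewise for $\ell>c$, and put

$$D=\min_c\max(D_c,D'_c)\le3^{\lceil L/2\rceil}.$$

**Theorem 2.** Given $n$ i.i.d. examples from any distribution, QuKerCon with $\lambda'=0$ runs in time polynomial in $n$, $L$ and $\log(B/\epsilon)$. Its output has the size stated in Theorem 1 and $\|O\|_F\le\sqrt2B$. With probability at least $1-\beta$,

$$\mathcal R(h)\le\mathrm{OPT}_B+(B+1)^2\left(12\sqrt{\frac{D\ln(2D)}{n}}+\sqrt{\frac{2\ln(2/\beta)}{n}}\right)+\epsilon .$$

Only the frequencies of half the circuit enter the bound. For $p$ binary features uploaded once, $D=2^{\lceil p/2\rceil}$, although the models span a space of dimension $2^p$.

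**With label queries, the cost is polynomial in the dimension.** A label query at $\mathbf x$ returns a fresh draw of $y$ given $\mathbf x$. This access is available when labels come from a simulation or an experiment.

**Theorem 3.** Let Assumption 1 hold, let the conditional law of the labels be arbitrary, and let $0<\epsilon\le1$. QuKerCon makes $O(q^3T^9B^{18}\epsilon^{-9})$ non-adaptive label queries and runs in time $\mathrm{poly}(q,L,B,1/\epsilon)$. It returns a circuit with $2L$ encoding gates on $O(\log(2qLB/\epsilon))$ qubits, with $\|O\|_F\le\sqrt2B$ and

$$\mathbb E\,\mathcal R(h)\le\mathrm{OPT}_B+\epsilon .$$

No features need to be discarded and no angles rescaled. The queries can also be answered by a trained model.

**Corollary 1.** Let Assumption 1 hold.

(a) Let $g$ be any regressor with values in $[-1,1]$, such as a neural network fitted to an ordinary dataset. Querying $g$ gives $\mathbb E\,\mathcal R(h)\le\mathrm{OPT}_B+4B\|g-\eta\|_2+\epsilon$.

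(b) Every model from $\mathcal C$ with $\|O\|_F\le B$, of any width and depth, is within mean-square error $\epsilon$ of a model on $O(\log(2qLB/\epsilon))$ qubits. The latter can be evaluated classically in time $\mathrm{poly}(q,L,B,1/\epsilon)$.

**Vanishing similarity does not occur.** As in Lei et al. (2024), we measure concentration by the kernel variance, here over independent inputs $\mathbf x,\mathbf x'$.

**Proposition 2.** Every kernel returned by QuKerCon has $\mathbb E\,\mathsf K\ge1/4$. If $\|O\|_F\le\sqrt2B$ and $\mathcal R(h)\le\mathrm{Var}(y)-\tau$ with $\tau>0$, then $\mathrm{Var}(\mathsf K)\ge\tau^4/(64B^4)$.

So if some circuit in $\mathcal C$ beats the constant predictor by more than the error in Theorem 2 or 3, the designed kernel has a variance bound that does not depend on the dimension.

**Comparison with other designers.**

**Theorem 4.** Let $\mathbf x\in\{0,\pi\}^p$ with $p$ even, let $\alpha_j=x_j$ for $j=1,\dots,p$, and let $B=\sqrt2$.

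(a) Suppose a method fixes $M$ kernels $\mathsf K_j$ and $n$ training inputs without seeing labels, and predicts with a linear combination of the functions $\mathsf K_j(\mathbf x_i,\cdot)$. There is a task with uniform inputs and $\mathrm{OPT}_B=0$ on which its expected risk is at least $1-nM/2^p$.

(b) For every learner that uses $n$ labels, even at adaptively chosen inputs, there is a task with $\mathrm{OPT}_B=0$ on which its expected risk is at least $1-n/2^{p/2}$.

(c) Suppose a polynomial-time learner with efficiently evaluable output achieves the risk bound of Theorem 3 from i.i.d. uniform examples. Then parities with constant noise rate can be learned in polynomial time.

Part (a) covers every fixed classical or quantum kernel. It also covers the layout stage of QuKerNet on the $p$ retained features, however accurate the neural predictor is. Since our queries are non-adaptive, Theorem 3 gives an exponential separation *on the same training set*. Part (a) does not cover fine-tuning or adaptive evolutionary search.

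Part (b) shows that the dependence on $D$ in Theorem 2 is optimal up to the logarithm. Its tasks satisfy Assumption 1 with $q=2^{p/2}$, so a polynomial dependence on $q$ in Theorem 3 is unavoidable.

## 5 Conclusion

We have shown that the joint design of layout and parameters admits a convex relaxation, which can be compiled back into a quantum kernel. This gives guarantees on training loss, test risk and kernel variance against all circuits with a given upload schedule.

Several limitations remain. The returned circuits are narrow but deep, and the polynomial in Theorem 3 has high degree. The test-risk bounds depend on the schedule, and it is open whether a good schedule can be learned efficiently. Finally, the returned circuits are classically simulable. By Corollary 1(b), models of polynomial norm in this search space can escape classical approximation only if the data or the re-uploading pattern makes $q$ superpolynomial.

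---

The appendix has three parts. Appendix A discusses related work and states the results we cite. Appendix B proves the lemmas behind the four steps of QuKerCon. Appendix C proves the results of Section 4.

## A Preliminaries

### A.1 Related work

The closest earlier work falls into three groups.

**Design of quantum kernels.** Training is convex once the embedding is fixed (Schuld, 2021). The designers cited in Section 1 optimize the embedding heuristically. Sakos et al. (2026) study global optimization of the parameters of a given circuit, and Ryu et al. (2026) give generalization bounds for trainable encodings. QuKerCon optimizes all data-independent gates at once and comes with both computational and statistical guarantees.

**Convex descriptions of circuits and kernels.** The constraints (6) adapt the Gram-matrix program of Barnum et al. (2003). The Schur complement in (7) follows Lanckriet et al. (2004). We add the lifting and compilation that connect such programs to the fidelity-kernel loss, and the extension to transfer systems, which lets the program act on a whole distribution. The proof of Theorem 2 uses the trace-norm method of Srebro & Shraibman (2005), with a reweighting due to Kiefer & Wolfowitz (1960).

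**Low-rank learning and dequantization.** Our sketch combines two known ideas. One is the paired queries of Kushilevitz & Mansour (1993), which Gopalan et al. (2008) used for agnostic learning. The other is the sweep of Cramer et al. (2010), made agnostic by Bakshi et al. (2024). Cedillo Vayson de Pradenne & Cotler (2026) turn such a sweep into a proper learner for matrix product states. These tomography results use copies of a quantum state and compete with a bounded bond dimension. We use classical labels and compete with unbounded width. Hoza et al. (2021) exploited a similar independence of width for permutation branching programs.

Shin et al. (2024) and Sweke et al. (2025) dequantize quantum models with a fixed classical kernel, so Theorem 4(a) applies to those methods. That bound is the standard dimension argument (Hsu, 2021; Jerbi et al., 2023). The link between kernel spectrum and learnability behind Proposition 2 appears in Kübler et al. (2021).

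### A.2 Standard tools

**(F1)** Let a convex set have an efficient separation oracle, contain a ball of radius $a$, and lie in a ball of radius $a'$. The ellipsoid method finds a feasible point minimizing a linear or convex quadratic objective within $\delta$. Its time is polynomial in the input size and $\log(a'/(a\delta))$ (Grötschel et al., 1988).

**(F2)** An $N$-qubit unitary can be decomposed into $O(4^N)$ rotations and CNOT gates in time $2^{O(N)}$ (Shende et al., 2006).

**(F3)** For fixed $d_1\times d_2$ matrices $C_i$ and independent uniform signs $\sigma_i$, we have $\mathbb E\|\sum_i\sigma_iC_i\|\le\sqrt{2v\ln(d_1+d_2)}$. Here $v=\max(\|\sum_iC_iC_i^\dagger\|,\|\sum_iC_i^\dagger C_i\|)$ (Tropp, 2015, Theorem 4.1.1).

**(F4)** Let a loss take values in $[0,b]$ and be $a$-Lipschitz in the prediction. Let $\mathfrak R=\mathbb E\sup_{f\in\mathcal F}\frac1n\sum_i\sigma_if(\mathbf x_i)$. With probability at least $1-\beta$, every $f\in\mathcal F$ has risk at most its empirical risk plus $2a\mathfrak R+b\sqrt{\ln(1/\beta)/(2n)}$ (Mohri et al., 2018).

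**(F5)** Fix $\xi>0$, and consider systems of linear equations modulo 2 with exactly three variables per equation. It is NP-hard to distinguish systems in which a $1-\xi$ fraction can be satisfied from those in which at most a $1/2+\xi$ fraction can (Håstad, 2001).

## B Implementation details of QuKerCon

### B.1 Search space setup

*Proof of Lemma 1.* Let each $H_\ell$ with $\ell\ge1$ be the space of matrices on the qubits of $U$, with the Frobenius inner product. Let $E_{\pm1}$ be the eigenprojectors of $P_\ell$. Conjugation by $R_{P_\ell}(\alpha)$ multiplies $E_aXE_b$ by $e^{i\alpha(b-a)/2}$. Grouping these orthogonal blocks by $s=(b-a)/2$ defines $H_{\ell,s}$.

Let $M_1$ send $1$ to $W_0|0\rangle\langle0|W_0^\dagger$. For $\ell\ge2$, let $M_\ell$ be conjugation by $W_{\ell-1}$. These maps are isometries, and the readout $w=W_L^\dagger OW_L$ gives the model.

For a convex combination with weights $\pi_j$, take the direct sum of the chains. Multiply the first map and the readout of chain $j$ by $\sqrt{\pi_j}$. The first map is still a contraction, and $\|w\|^2\le\sum_j\pi_jB^2=B^2$. ∎

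We will also use the following factorization. Applying the adjoints of steps $L,\dots,c+1$ to $w$ gives a vector $w_c(\mathbf x)$ with

$$f(\mathbf x)=\mathrm{Re}\langle w_c(\mathbf x),v_c(\mathbf x)\rangle,\qquad\|v_c\|\le1,\qquad\|w_c\|\le\|w\| . \tag{8}$$

Here $v_c$ depends only on $\alpha_1,\dots,\alpha_c$, and $w_c$ depends only on the remaining angles.

### B.2 Data sketching

*Proof of Lemma 2.* Discard states of probability zero. Write $P_t(a|b)=\Pr[\omega_{t-1}=a\mid\omega_t=b]$ and $n_0=4q^2\kappa^4$. Given $\omega_t=b$, the past $u=\omega_{<t}$ and the future $z=\omega_{>t}$ are independent.

**The sweep.** For each $t$ and each state $b$, we construct a vector $\phi_{t,b}$ of at most $\kappa$ real functions of the past, orthonormal given $\omega_t=b$. Start with $\phi_{1,b}=1$. For $t\ge2$, form the vector $\psi_{t,b}$ with entries

$$\psi_{t,b}^{(a,k)}(\omega_{<t})=\frac{\mathbf 1[\omega_{t-1}=a]\ \phi^k_{t-1,a}(\omega_{<t-1})}{\sqrt{P_t(a|b)}},\qquad P_t(a|b)>0 .$$

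There are at most $q\kappa$ entries. By the Markov property, they are orthonormal given $\omega_t=b$.

Draw $n_0$ fresh triples $(u,u',z)$ of two pasts and one future, independent given $\omega_t=b$. Query at $(u,b,z)$ and $(u',b,z)$ to obtain $\tilde y$ and $\tilde y'$. Let $\hat\Lambda$ be the symmetrized average of $\tilde y\tilde y'\,\psi_{t,b}(u)\psi_{t,b}(u')^\top$. Let the columns of $Z_{t,b}$ be its top $\kappa$ orthonormal eigenvectors, or all of them if there are fewer. Set $\phi_{t,b}=Z_{t,b}^\top\psi_{t,b}$.

Finally, for each state $b$ at time $T$, average $\tilde y\,\phi_{T,b}(u)$ over $n_0$ fresh pasts. Project this average onto the ball of radius $Y$ to obtain $\hat c_b$. Define

$$\tilde g(\omega)=\hat c_{\omega_T}^\top\phi_{T,\omega_T}(\omega_{<T}),\qquad \tilde c_{(b,k)}=\Pr[\omega_T=b]\,\hat c_b^k .$$

Then $\|\tilde c\|\le Y$. There are at most $2Tqn_0$ queries, and their locations do not depend on any answer.

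**The error of one step.** Let $\Pi_t$ be the orthogonal projection onto the functions $\sum_k\phi^k_{t,\omega_t}(\omega_{<t})\,c_k(\omega_{\ge t})$ with arbitrary $c_k$. Then $\Pi_1=I$. The range of $\Pi_{t-1}$ has the same description with $\psi_{t,\omega_t}$ in place of $\phi_{t,\omega_t}$.

Fix $t\ge2$ and $b$, condition on the earlier steps, and drop subscripts. Put

$$m(z)=\mathbb E_u[\psi(u)g(u,b,z)],\qquad\Lambda=\mathbb E_z[m(z)m(z)^\top],\qquad Q=I-ZZ^\top .$$

On the event $\omega_t=b$, the independence of $u$ and $z$ gives

$$(\Pi_{t-1}-\Pi_t)g=\psi(u)^\top Q\,m(z).$$

Bessel's inequality gives $\mathrm{Tr}\,\Lambda\le Y^2$. The estimate $\hat\Lambda$ is unbiased. Each of its terms has mean squared Frobenius norm at most $Y^4\,\mathbb E\|\psi(u)\|^2\,\mathbb E\|\psi(u')\|^2\le Y^4(q\kappa)^2$. Hence

$$\mathbb E\|\hat\Lambda-\Lambda\|\le Y^2q\kappa/\sqrt{n_0}=Y^2/(2\kappa).$$

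If $Q\ne0$, Weyl's inequality for the $(\kappa+1)$-th largest eigenvalues gives

$$\|Q\Lambda Q\|\le\lambda_{\kappa+1}(\hat\Lambda)+\|\hat\Lambda-\Lambda\|\le Y^2/\kappa+2\|\hat\Lambda-\Lambda\| .$$

Thus $\mathbb E\|Q\Lambda Q\|\le2Y^2/\kappa$.

Now take any chain, and apply (8) at the end of run $t$. Given $\omega_t=b$, the coordinates $v^j$ of $v_c$ depend only on $u$, and the coordinates $w^j$ of $w_c$ depend only on $z$. With all norms conditional on $\omega_t=b$,

$$\big|\mathbb E_{u,z}[f\,\psi^\top Qm]\big|\le\sum_j\big\|\mathbb E_u[v^j\psi]\big\|\,\big\|\mathbb E_z[\overline{w^j}\,Qm]\big\|\le\|Q\Lambda Q\|^{1/2}\sum_j\|v^j\|_2\|w^j\|_2\le B\|Q\Lambda Q\|^{1/2}.$$

The middle inequality uses Bessel for the first factor and Cauchy–Schwarz for the second. The last uses Cauchy–Schwarz and (8). The final bound is the same for all chains. Averaging over $b$ and applying Jensen's inequality,

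$$\mathbb E\sup_{f\in\mathcal F_B}|\langle f,(\Pi_{t-1}-\Pi_t)g\rangle|\le BY\sqrt{2/\kappa}.$$

**The total error.** The coefficient vector of $\Pi_Tg$ at state $b$ has norm at most $Y$, so projecting onto the ball cannot increase the estimation error. Therefore $\mathbb E\|\Pi_Tg-\tilde g\|_2^2\le Y^2\kappa/n_0\le Y^2/\kappa$. Since

$$g-\tilde g=\sum_{t=2}^T(\Pi_{t-1}-\Pi_t)g+(\Pi_Tg-\tilde g),$$

we obtain $\mathbb E\sup_{f\in\mathcal F_B}|\langle f,g-\tilde g\rangle|\le BYT\sqrt{2/\kappa}$.

**The transfer system.** For $\ell$ in run $t$, let $V_\ell$ have the columns $\mathbb E[\phi^k_{t,b}\,v_\ell\mid\omega_t=b]$, indexed by $(b,k)$. Let $V_0$ be the all-ones row indexed by the states at time $1$. Let $\Delta_{\ell,s}$ be diagonal with entry $e^{is\alpha_\ell(b)}$ at $(b,k)$.

Within a run, and for $\ell=1$, recursion (4) holds with $A_{\ell,s}=\Delta_{\ell,s}$. If $\ell$ opens run $t\ge2$, the Markov property gives

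$$\mathbb E\big[\psi^{(a,k')}_{t,b}\,v_{\ell-1}\mid\omega_t=b\big]=\sqrt{P_t(a|b)}\;\mathbb E\big[\phi^{k'}_{t-1,a}\,v_{\ell-1}\mid\omega_{t-1}=a\big].$$

So (4) holds with $A_{\ell,s}=F_t\Delta_{\ell,s}$, where

$$F_t[(a,k'),(b,k)]=\sqrt{P_t(a|b)}\,Z_{t,b}[(a,k'),k],$$

read as zero when $P_t(a|b)=0$. All entries have modulus at most one, and none depends on the chain. Finally, $\langle f,\tilde g\rangle=\mathrm{Re}\langle w,V_L\tilde c\rangle$. ∎

### B.3 Convex search

*Proof of Lemma 3.* (a) Take $X_{\ell,s}=V_{\ell-1}^\dagger M_{\ell,s}^\dagger M_{\ell,s}V_{\ell-1}$. By (4), $G_\ell=V_\ell^\dagger V_\ell$. Since $M_\ell$ is a contraction, $\sum_sX_{\ell,s}\preceq G_{\ell-1}$.

(b) Put $\tilde V_0=V_0$ and $\tilde V_\ell=\bigoplus_sX_{\ell,s}^{1/2}A_{\ell,s}$, so that $\tilde V_\ell^\dagger\tilde V_\ell=G_\ell$. Define

$$S_\ell=\bigoplus_sX_{\ell,s}^{1/2},\qquad\Gamma_\ell=G_{\ell-1}+\delta I,\qquad M_\ell=S_\ell\Gamma_\ell^{-1}\tilde V_{\ell-1}^\dagger .$$

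By (6), both $S_\ell\Gamma_\ell^{-1/2}$ and $\Gamma_\ell^{-1/2}\tilde V_{\ell-1}^\dagger$ are contractions, so $M_\ell$ is one. Also,

$$M_\ell\tilde V_{\ell-1}-S_\ell=-\delta S_\ell\Gamma_\ell^{-1},$$

which has norm at most $\sqrt\delta$.

Let $e_\ell=\|V_\ell-\tilde V_\ell\|$. Then $\|M_\ell V_{\ell-1}-S_\ell\|\le e_{\ell-1}+\sqrt\delta$. There are three blocks and $\|A_{\ell,s}\|\le r$, so $e_\ell\le2r(e_{\ell-1}+\sqrt\delta)$. Since $e_0=0$, the claim follows. ∎

The feasible set of (6) contains all tuples with $0\preceq X_{\ell,s}\preceq\delta I/3$. It is bounded by $(2r)^{O(L)}$, because $\mathrm{Tr}\,G_\ell\le r^2(\mathrm{Tr}\,G_{\ell-1}+r\delta)$. A violated constraint yields a separating hyperplane through an eigenvector. Hence (F1) applies.

For (7), the point $X_{\ell,s}=\delta I/6$, $\mathbf z=0$, $b=B^2/2$ has $G_L=\delta I/2$ and is interior. Also $z_i^2\le B^2(G_L)_{ii}$, so the feasible set is bounded and (F1) applies again.

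**Lemma 5.** For $\lambda'\ge0$ and $B>0$, one can find a chain of width at most $3n$ with $\|w\|\le B$ that minimizes

$$\lambda'\|w\|^2+\sum_i(f(\mathbf x_i)-y_i)^2$$

within $\epsilon$ over all chains with $\|w\|\le B$. The time is polynomial in $n$, $L$, $\log(1+\lambda')$, $|\log B|$ and $\log(1/\epsilon)$.

*Proof.* Any chain gives a feasible point of (7) with the same objective value. Use Lemma 3(a) with $z_i=f(\mathbf x_i)$ and $b=\|w\|^2$. The block matrix is then the Gram matrix of $v_L(\mathbf x_1),\dots,v_L(\mathbf x_n),w$ under $\mathrm{Re}\langle\cdot,\cdot\rangle$.

Conversely, solve (7) within $\delta$ and apply Lemma 3(b). Let $\tilde v_i$ be the columns of $\tilde V_L$. By the Schur complement, the equations $\mathrm{Re}\langle w,\tilde v_i\rangle=z_i$ are solvable. Their minimum-norm solution has $\|w\|^2=\mathbf z^\top(\mathrm{Re}\,G_L)^+\mathbf z\le b$.

With this readout, $|f(\mathbf x_i)-z_i|\le e:=BL(2n)^L\sqrt\delta$. If $e\le1$, the chain's objective exceeds the optimum of (7) by at most $\delta+ne(2B+3)$. This is at most $\epsilon$ for some $\delta$ with $\log(1/\delta)$ polynomially bounded. ∎

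### B.4 Compilation

*Proof of Lemma 4.* Use two upload qubits and a memory of dimension at least $Lm+1$. The gate $R_Z(\alpha)\otimes R_Z(\alpha)$ multiplies the sectors $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ by $e^{-i\alpha},1,1,e^{i\alpha}$, respectively.

Embed $H_{\ell,-1}$, $H_{\ell,0}$ and $H_{\ell,1}$ in the sectors $|00\rangle$, $|01\rangle$ and $|11\rangle$. Embed $H_0$ in the sector $|01\rangle$. In the sector $|10\rangle$, reserve a unit vector $|\mathrm{ref}\rangle$ and $L$ slots of dimension $m$, all mutually orthogonal.

Prepare $(|\mathrm{ref}\rangle+v_0)/\sqrt2$. Before upload $\ell$, apply a unitary that fixes $|\mathrm{ref}\rangle$ and slots $1,\dots,\ell-1$, and acts on $H_{\ell-1}$ by

$$v\mapsto M_\ell v\ \oplus\ (I-M_\ell^\dagger M_\ell)^{1/2}v ,$$

with the second part placed in slot $\ell$. This prescription is an isometry, so it extends to a unitary.

By induction, the final state is $(|\mathrm{ref}\rangle+v_L(\mathbf x)+t(\mathbf x))/\sqrt2$, where $t(\mathbf x)$ lies in the slots. The observable

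$$O=|w\rangle\langle\mathrm{ref}|+|\mathrm{ref}\rangle\langle w|$$

has expectation $\mathrm{Re}\langle w,v_L(\mathbf x)\rangle$ and satisfies $\|O\|_F^2=2\|w\|^2$. By (F2), each unitary costs $O(L^2m^2)$ gates. ∎

### B.5 Pseudocode

**Algorithm 1 (QuKerCon).**

*With an ordinary dataset:*

1. Form the transfer system (5) and solve (7).
2. Extract a chain by Lemma 5 and compile it by Lemma 4.

*With label queries:*

1. Set $Y=B+1$, $\kappa=\lceil512(BYT/\epsilon)^2\rceil$, $J=\lceil32B^2/\epsilon\rceil$ and $h_0=0$.
2. For $j=0,\dots,J-1$:
   - Sketch the residual labels $y-h_j(\mathbf x)$ by Lemma 2, using fresh queries.
   - Maximize $\tilde c^\top G_L\tilde c$ subject to (6), and extract a chain by Lemma 3(b).
   - Choose $w$ of norm $B$ parallel to $V_L\tilde c$, and call the resulting function $f_j$.
   - Set $h_{j+1}=(1-\gamma_j)h_j+\gamma_jf_j$ with $\gamma_j=2/(j+2)$.
3. Compile $h_J$ by Lemmas 1 and 4.

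## C Proofs of the theoretical results

### C.1 Training loss

*Proof of Theorem 1.* The choice $O=0$ has loss at most $n$. So $\mathcal L^\star_{2\lambda}$ is unchanged by the restriction $\|O\|_F^2\le n/\lambda$. Apply Lemma 5 with $\lambda'=2\lambda$ and $B^2=n/\lambda$. By Lemma 1, the resulting chain satisfies

$$2\lambda\|w\|^2+\sum_i(f(\mathbf x_i)-y_i)^2\le\mathcal L^\star_{2\lambda}+\epsilon .$$

By Lemma 4, the left side equals $\mathcal L_\lambda(U,O)$ for the compiled circuit. Finally, $\mathcal L_{2\lambda}\le2\mathcal L_\lambda$ pointwise. ∎

For $\mathbf x\in\{0,\pi\}^p$ and $S\subseteq\{1,\dots,p\}$, write $\chi_S(\mathbf x)=\prod_{j\in S}\cos x_j$. Consider a one-qubit layout with $S=\{j:a_j\ne Z\}$. Up to phase, it prepares $|0\rangle$ if $\chi_S=1$ and $|1\rangle$ otherwise. With $O=Z$, it computes $\chi_S$.

*Proof of Proposition 1.* Take a system from (F5) with $n\ge2/\xi$ equations, duplicating equations if needed. Encode the equation $\mathbf a\cdot\mathbf s=b$ as the example $(\pi\mathbf a,(-1)^b)$, and set $\lambda=1$.

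If a $1-\xi$ fraction can be satisfied, some layout has loss at most $2+4\xi n\le5\xi n$.

Suppose instead that at most a $1/2+\xi$ fraction can be satisfied. Complementing an assignment reverses every equation, so $|\frac1n\sum_iy_i\chi_S(\mathbf x_i)|\le2\xi$ for every $S$, including $S=\emptyset$.

Any model of a layout is constant on the two classes $\chi_S=\pm1$. Let $n_\pm$ be their sizes and $m_\pm$ their label sums, so $|m_\pm|\le n_\pm$. Omitting empty classes, the loss is at least

$$n-\sum_\pm\frac{m_\pm^2}{n_\pm}\ge n-|m_+|-|m_-|=n-\max_\pm|m_+\pm m_-|\ge(1-2\xi)n .$$

The ratio $(1-2\xi)/(5\xi)$ is unbounded as $\xi\to0$. ∎

### C.2 Test risk under any distribution

*Proof of Theorem 2.* Fix the sample and a cut $c$ attaining $D$. For every chain, the coordinates of $v_c$ lie in one fixed function space of dimension at most $D$. Restrict this space to the sample, choose a basis, and let $e_i\in\mathbb C^r$ with $r\le D$ be its values at $\mathbf x_i$.

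For a probability vector $\nu$ on the sample, put $\Sigma_\nu=\sum_i\nu_ie_ie_i^\dagger$. Let $\nu^*$ maximize $\log\det\Sigma_\nu$. The derivative towards the point mass at $i$ is nonpositive, which gives $e_i^\dagger\Sigma_{\nu^*}^{-1}e_i\le r$. Set $\nu_i=(\nu_i^*+1/n)/2$ and $a_i=\Sigma_\nu^{-1/2}e_i$. Then

$$\sum_i\nu_ia_ia_i^\dagger=I,\qquad\|a_i\|^2\le2D,\qquad\sum_ia_ia_i^\dagger\preceq2nI .$$

For any chain, $v_c(\mathbf x_i)=\Phi a_i$ for some matrix $\Phi$, and

$$\|\Phi\|_F^2=\sum_i\nu_i\|v_c(\mathbf x_i)\|^2\le1 .$$

The same construction for the other half gives vectors $b_i$ with the same two bounds. It also gives $w_c(\mathbf x_i)=\Phi'b_i$ with $\|\Phi'\|_F\le B$. The vectors $a_i,b_i$ do not depend on the chain.

The trace norm of $\Phi'^\dagger\Phi$ is at most $B$. By (8),

$$\sum_i\sigma_if(\mathbf x_i)=\mathrm{Re}\,\mathrm{Tr}\Big[\Phi'^\dagger\Phi\sum_i\sigma_ia_ib_i^\dagger\Big]\le B\Big\|\sum_i\sigma_ia_ib_i^\dagger\Big\| .$$

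In (F3) we have $v\le2D\cdot2n$. Hence the Rademacher complexity of $\mathcal F_B$ satisfies $\mathfrak R\le B\sqrt{8D\ln(2D)/n}$.

On $\mathcal F_B$, the square loss is $2(B+1)$-Lipschitz and at most $(B+1)^2$. By Lemma 1, we can fix $f^*\in\mathcal F_B$ with risk at most $\mathrm{OPT}_B+\epsilon/2$. By Lemma 5, the empirical risk of $h$ exceeds that of $f^*$ by at most $\epsilon/2$. Apply (F4) to $h$ and Hoeffding's inequality to $f^*$, each with failure probability $\beta/2$. Since $4\sqrt8<12$, the stated bound follows. ∎

### C.3 Test risk with label queries

*Proof of Theorem 3.* We use the Frank–Wolfe analysis with an inexact oracle (Jaggi, 2013). In round $j$, the residual labels are bounded by $Y$ and have mean $g_j=\eta-h_j$. By the choice of $\kappa$, the expected error in Lemma 2 is at most $\epsilon/16$.

For given contractions, the maximum of $\mathrm{Re}\langle w,V_L\tilde c\rangle$ over $\|w\|\le B$ is $B\|V_L\tilde c\|$. By Lemma 3, the chain for $f_j$ maximizes this quantity over all chains up to

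$$B\big(1+YL(2q\kappa)^L\big)\sqrt\delta .$$

Choose $\delta$ to make this at most $\epsilon/8$, which keeps $\log(1/\delta)$ polynomial. Then, for every fixed $f\in\mathcal F_B$,

$$\mathbb E\langle g_j,f-f_j\rangle\le2\cdot\frac{\epsilon}{16}+\frac\epsilon8=\frac\epsilon4 .$$

Expanding the square loss and using $\|f_j-h_j\|_2\le2B$ gives

$$\mathcal R(h_{j+1})\le\mathcal R(h_j)-2\gamma_j\langle g_j,f_j-h_j\rangle+4B^2\gamma_j^2,\qquad\mathcal R(h_j)-\mathcal R(f)\le2\langle g_j,f-h_j\rangle .$$

Thus $e_j=\mathbb E\,\mathcal R(h_j)-\mathcal R(f)-\epsilon/2$ satisfies

$$e_{j+1}\le(1-\gamma_j)e_j+4B^2\gamma_j^2 .$$

Since $\gamma_0=1$, we have $e_1\le4B^2$. The inequality $(j+1)/(j+2)^2\le1/(j+3)$ then gives $e_j\le16B^2/(j+2)$ by induction. So $e_J\le\epsilon/2$, and Lemma 1 yields $\mathbb E\,\mathcal R(h_J)\le\mathrm{OPT}_B+\epsilon$.

The function $h_J$ is computed by a chain of width at most $3q\kappa J$, and Lemma 4 gives the stated circuit. The number of queries is at most $8JTq^3\kappa^4=O(q^3T^9B^{18}\epsilon^{-9})$. ∎

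*Proof of Corollary 1.* (a) For every $f\in\mathcal F_B$,

$$\mathcal R(h)-\mathcal R(f)=\big(\|h-g\|_2^2-\|f-g\|_2^2\big)+2\langle h-f,g-\eta\rangle .$$

By the proof of Theorem 3 with labels $g$, the first term has expectation at most $\epsilon$. The second is at most $4B\|g-\eta\|_2$.

(b) Let $f$ be the model. Apply Theorem 3 to the labels $f/B$ with norm bound $1$ and accuracy $\epsilon/B^2$. The optimum is zero, so some output $h$ has $\|Bh-f\|_2^2\le\epsilon$. Its chain has polynomial width and can be evaluated by (3). ∎

### C.4 Kernel variance

*Proof of Proposition 2.* Let $\bar\rho=\mathbb E\rho_U(\mathbf x)$. By Lemma 4,

$$\mathbb E\,\mathsf K=\mathrm{Tr}\,\bar\rho^2\ge\langle\mathrm{ref}|\bar\rho|\mathrm{ref}\rangle^2=1/4 .$$

Let $C$ be the covariance operator of $\rho_U(\mathbf x)$ on the space of Hermitian matrices. Define the centered kernel $\tilde{\mathsf K}=\mathrm{Tr}[(\rho_U(\mathbf x)-\bar\rho)(\rho_U(\mathbf x')-\bar\rho)]$. The difference $\mathsf K-\tilde{\mathsf K}$ is a function of $\mathbf x$ plus a function of $\mathbf x'$, so it is uncorrelated with $\tilde{\mathsf K}$. Hence

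$$\mathrm{Var}(\mathsf K)\ge\mathbb E\,\tilde{\mathsf K}^2=\|C\|_F^2\ge\|C\|^2\ge\big(\mathrm{Var}(h)/(2B^2)\big)^2 .$$

Since $\mathrm{Var}(y)\le1$, we also have $\mathcal R(h)\ge\mathrm{Var}(y-h)\ge\mathrm{Var}(y)-2\sqrt{\mathrm{Var}(h)}$. Therefore $\mathrm{Var}(h)\ge\tau^2/4$. ∎

### C.5 Lower bounds

*Proof of Theorem 4.* (a) Let $y=\chi_S(\mathbf x)$ for a uniformly random $S$. By Appendix C.1, $\mathrm{OPT}_B=0$. The prediction lies in a space of dimension at most $nM$ that is independent of $S$. Let $\Pi$ be the orthogonal projection onto this space, so that $\mathcal R(h)\ge1-\|\Pi\chi_S\|_2^2$. The $2^p$ parities form an orthonormal basis, so $\|\Pi\chi_S\|_2^2$ averages to at most $nM/2^p$. Some $S$ therefore gives the claimed risk.

(b) Let $\mathbf x=(u,u)$ with $u$ uniform on $\{0,\pi\}^{p/2}$, and let $y=g(u)$ for a uniformly random sign function $g$. Consider the following circuit.

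1. Apply $R_X(x_j)$ to qubit $j$ for each $j\le p/2$, which writes $u$ into the register.
2. Flip an output qubit exactly when $g(u)=-1$.
3. Apply $R_X(x_{p/2+j})$ to qubit $j$, which erases $u$.

The observable $|0\rangle\langle0|^{\otimes p/2}\otimes Z$ has Frobenius norm $\sqrt2$ and returns $g(u)$, so $\mathrm{OPT}_B=0$. The learner sees $g$ on at most $n$ of the $2^{p/2}$ points. At each remaining point the label is an independent uniform sign, so the expected loss there is at least one.

(c) Let the labels be $\chi_S$, flipped independently with probability $\nu<1/2$. Then $\eta=(1-2\nu)\chi_S$ is a model from $\mathcal C$ of norm at most $\sqrt2$. The guarantee thus reads $\mathbb E\|h-\eta\|_2^2\le\epsilon$.

Take $\epsilon=(1-2\nu)^2/100$. By Markov's inequality, with probability at least $0.9$, the function $\mathrm{sign}\,h$ differs from $\chi_S$ on at most a tenth of the inputs. Evaluate it at a random input, and again with feature $j$ flipped. Comparing the two values decides whether $j\in S$ with probability at least $0.8$. Majority votes recover $S$ in polynomial time. ∎
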